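# The twisted derivative is multiplication by η: a short proof that normal invariants of nearby Lagrangians are 2-torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abouzaid, Álvarez-Gavela, Courte and Kragh proved that the normal invariant of a nearby Lagrangian factors through a twisted Waldhausen derivative, and that this derivative factors through a 2-torsion map $B(G/O)\to G/O$. We give a short proof from the same symplectic input. The main step is one explicit homotopy, which conjugates the gradient of a function $f$ to the exchange of the outer summands of $f\oplus(-f)\oplus f$. This also identifies the 2-torsion map with multiplication by the Hopf element $\eta$.

## 1. Introduction

Let $M$ be a closed connected manifold and $L\subset T^*M$ a closed exact Lagrangian submanifold. The projection $L\to M$ is a homotopy equivalence [Ab, Kr], so it has a normal invariant $\nu(L)\in[M,G/O]$.

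The space $G/O$ classifies stable vector bundles with a spherical trivialization. Over $M$, such a pair is a rank $N$ bundle $E$ and a proper map $\theta\colon E\to\mathbb R^N$ of degree $\pm1$ on each fibre. It represents $\nu(L)$ if $\theta$ is properly homotopic to a map transverse to $0$ whose zero set is diffeomorphic to $L$ over $M$.

A *function* is called homogeneous if $f(\lambda v)=\lambda^2f(v)$ for $\lambda\ge0$. A *map* between vector spaces is called homogeneous if it is continuous and $u(\lambda v)=\lambda u(v)$ for $\lambda\ge 0$. Let $G_n$ be the monoid of homogeneous maps $\mathbb R^n\to\mathbb R^n$ that restrict to homotopy self-equivalences of $\mathbb R^n\setminus0$.

A homogeneous $C^1$ function on $\mathbb R^n$ is *nondegenerate* if $0$ is its only critical point. It is a *tube* if it is homotopic through such functions to a nondegenerate quadratic form. Tubes, with the $C^1$ topology, form a monoid $\mathcal T$ under $\oplus$. Let $\mathcal Q\subset\mathcal T$ consist of the quadratic forms $q$ with eigenvalues $\pm\frac12$, so that $\nabla q$ is orthogonal.

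For a monoid $\mathcal A\supset\mathcal Q$, the bar construction $B(\mathcal A,\mathcal Q)$ is the classifying space of the category with objects $a\in\mathcal A$ and arrows $q\colon a\to a\oplus q$. Let $g\colon\mathcal A\to(\coprod G_n,\oplus)$ be a homomorphism with $g_q=\nabla q$. Then
$$g_{a\oplus q}=(g_a\oplus1)(1\oplus\nabla q),$$
so the $g_a$ spherically trivialize the stable vector bundle with transition maps $1\oplus\nabla q$. This defines a map
$$c(g)\colon B(\mathcal A,\mathcal Q)\to G/O .$$
The *twisted derivative* is $D=c(\nabla)\colon B(\mathcal T,\mathcal Q)\to G/O$. The *twisted forgetful map* $\sigma\colon B(\mathcal T,\mathcal Q)\to B(G/O)$ records the homotopy sphere $\{f<0\}$ modulo vector spaces; it is constructed in §3.

**Theorem.**

1. *A twisted generating function for $L$ gives a map $\gamma\colon M\to B(\mathcal T,\mathcal Q)$ with $\nu(L)=D\circ\gamma$.*
2. *The map $D$ is homotopic to the composite*
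$$B(\mathcal T,\mathcal Q)\xrightarrow{\ \sigma\ }B(G/O)\xrightarrow{\ \eta\ }G/O,$$
*where $\eta\in\pi_1^s$ acts through the Whitney sum infinite loop structure.*
3. *The twisted duality map of [AACK], defined on topological tubes, is also homotopic to $\eta\circ\sigma$.*

*Since $2\eta=0$, the twisted derivative, the twisted duality map and $\nu(L)$ are all 2-torsion.*

Parts 1 and 2 already give the factorization of $\nu(L)$ and the equality $2\nu(L)=0$. Part 3 matches our maps with those of [AACK].

### Previous results

Abouzaid, Álvarez-Gavela, Courte and Kragh [AACK, Theorems 1–3] proved part 1, factored $D$ through their twisted duality map $B(G/O)\to G/O$, and showed that this map is 2-torsion. They expected it to be $\eta$, and its identification is posed as a problem in [AG].

Porcelli and Smith [PS] proved that $\nu(L)$ factors through $\eta$, using spectral Fukaya categories. Their proof does not give the factorization through tubes. Álvarez-Gavela [AG] gave a concise proof for homotopy spheres, which uses the untwisted analogue of part 2 as a black box. That analogue is due to Waldhausen [W] and Bökstedt–Waldhausen [BW].

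### What is new

The identifications with $\eta$ in parts 2 and 3 are new. The proof is simpler than that of [AACK] in three places.

* They reach $B(G/O)$ by computing the homotopy type of the space of topological tubes. This uses concordance stability, connectivity estimates for $h$-cobordism spaces and topological isotopy extension. We use only the elementary Lemmas 2 and 3.
* Their duality construction and their separate doubling argument for 2-torsion are replaced by one homotopy (Proposition 4).
* Their conversion of generating functions from linear to quadratic at infinity, with its smoothing and perturbation steps, is replaced by one formula, (5.3), whose critical points are computed exactly.

The symplectic inputs are the same as in [AACK]: the homotopy equivalence $L\to M$, and the existence theorem of [ACGK] stated in §5. Apart from these we use the standard facts listed in §2. We use no result of [AACK], [BW] or [PS].

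Several ideas are borrowed. From [AACK] come the model $\mathcal T$, the reading of $\nu(L)$ from the gradient, the diagonal matrices and the count of four zeros in §5, and the homotopy in §6. The link between duality and $\eta$ comes from [BW]. Proposition 4 makes explicit the familiar fact that the Euler characteristic of an invertible object equals its self-symmetry (see [Du]).

## 2. Loops in $B(G/O)$

We replace spaces by their singular sets, and "equivalence" of spaces means weak equivalence. Our categories are simplicial objects in categories: objects and morphisms in degree $d$ are families over $\Delta^d$. We write $|\mathsf C|$ for the classifying space. We need four standard facts.

**(F1)** [Se, GGN] If $\mathsf C$ is permutative (strict symmetric monoidal), then $|\mathsf C|$ is an $E_\infty$-space. For a permutative subcategory $\mathsf C_0$, the bar construction $\mathsf C/\mathsf C_0:=B(|\mathsf C|,|\mathsf C_0|)$ is the cofibre in $E_\infty$-spaces. Symmetric monoidal functors of pairs induce $E_\infty$-maps of these quotients. Monoidal natural transformations of pairs induce paths of such maps, and homotopic transformations induce homotopic paths. All of this respects composition, sums and symmetries.

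**(F2)** In the fundamental groupoid of an infinite loop space $H$, translation assigns to each automorphism $u$ a class $[u]\in\pi_1H$. This class is unchanged by conjugation and by adding an identity morphism. The symmetry of $x\oplus x$ has class $\eta\cdot x$. (The universal case is $H=QS^0$, where the transposition generates $\pi_1^s$ by the Barratt–Priddy–Quillen theorem [Se].)

**(F3)** In a simplicially enriched category, suppose that every object is homotopy equivalent to an object of a given full subcategory. Then the inclusion of that subcategory is an equivalence on classifying spaces. This is a case of the enriched form of Quillen's Theorem A.

**(F4)** The classifying space of a Grothendieck construction is the homotopy colimit ([Th]; see [Lu, §3.3.4] for higher indexing categories).

Let $\mathsf O\subset\mathsf G$ be the permutative categories with objects $\mathbb R^n$ whose only morphisms are the endomorphisms $O_n\subset G_n$. The space
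$$W=\mathsf G/\mathsf O$$
is connected, so it is its own group completion. It is therefore the cofibre of the infinite loop map $\mathbb Z\times BO\to\mathbb Z\times BG$. Thus $W=B(G/O)$ and $\Omega W=G/O$.

Let $g\colon\mathcal A\to\coprod G_n$ be as in §1. Each $g_a$ is a loop in $|\mathsf G|$, and these loops are compatible with $\oplus$. They define a family of free loops in $W$ parametrized by $B(\mathcal A,\mathcal Q)$. Translating them to the base point gives a map to $\Omega W$.

**Lemma 1.** *This map $B(\mathcal A,\mathcal Q)\to\Omega W=G/O$ is homotopic to $c(g)$.*

*Proof.* Consider the category with objects $\mathbb R^n$ in which an arrow $\mathbb R^n\to\mathbb R^{n+m}$ is an element $h\in G_{n+m}$, with composition $h'(h\oplus1)$. It is the Grothendieck construction of the stabilization sequence, so its classifying space is $BG$.

Adjoin 2-morphisms $o\colon h(1\oplus o)\Rightarrow h$ for $o\in O_m$. The result is the Grothendieck construction of the action of $\mathsf O$ on $\mathsf G$, so its classifying space is $W$. Restricting to orthogonal $h$ in the two constructions gives $BO$ and the contractible space $W_0=\mathsf O/\mathsf O$. The inclusions induce the identification
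$$G/O=\operatorname{hofib}(BO\to BG)\simeq\operatorname{hofib}(W_0\to W)\simeq\Omega W.$$

The bundle defining $c(g)$ and the trivial bundle are given by functors $E$ and $V$. They send the arrow $q$ to $1\oplus(\nabla q)^{-1}$ and to $1$ respectively. The spherical trivialization is the natural transformation $g\colon E\Rightarrow V$.

The 2-morphisms $\nabla q$ give a homotopy from $V$ to $E$ inside $W_0$, and preceding $g$ by it does not change the class in the homotopy fibre. The composite is the self-transformation of $V$ with components $g_a$ and 2-cells $\nabla q\colon g_a\oplus\nabla q\Rightarrow g_a\oplus1$. This is the given family of loops. ∎

The sign convention in $\Omega W=G/O$ will not matter, since all the classes we compute are 2-torsion.

## 3. A category of functions

We now enlarge $\mathsf G$, without changing its homotopy type, so that tubes become objects.

On any vector space, let $\omega$ be the function with $\omega(0)=0$ and $\omega(z)=-\infty$ for $z\ne0$. A *model* is a function
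$$m(x,y,z)=-|x|^2+|y|^2+\omega(z)\qquad\text{on }\mathbb R^a\times\mathbb R^b\times\mathbb R^c.$$
Its *index* is $k=a+c$. Call a homogeneous map $u$ *decreasing* from $f$ to $f'$ if $f'\circ u\le f$.

**Definition.** An object of $\mathsf F$ is a family of functions, over a simplex, that can be written as $m\circ h$ for a model $m$ and a continuous family $h$ of homogeneous homeomorphisms. A morphism $f\to f'$ is a continuous family of decreasing maps that restrict to homotopy equivalences $\{f<0\}\to\{f'<0\}$. In the subcategory $\mathsf F^{\rm lin}$, both $h$ and the morphisms are required to be linear.

The linear maps $p_t(x,y,z)=(x,ty,z)$, for $0\le t\le1$, are decreasing from $m$ to $m$. They deform $\{m<0\}$ onto $\mathbb R^k\setminus0$. So a decreasing map between objects of equal index has a degree, defined up to sign, and it is a morphism exactly when this degree is $\pm1$. (For $k=0$ the degree is $1$.)

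The degree is homotopy invariant and multiplicative under composition. It is also multiplicative under $\oplus$, as one sees by deforming a map $u$ between models to $p_0up_0$. Inequalities can be added, so $\mathsf F$ and $\mathsf F^{\rm lin}$ are permutative under $\oplus$. The full subcategory of $\mathsf F$ on the functions $\omega$ is exactly $\mathsf G$.

**Lemma 2.** *The inclusions $|\mathsf G|\to|\mathsf F|$ and $|\mathsf O|\to|\mathsf F^{\rm lin}|$ are equivalences. Hence $\mathsf F/\mathsf F^{\rm lin}\simeq W$ as $E_\infty$-spaces.*

*Proof.* In each simplicial degree, every object is isomorphic to a constant model. So we may restrict to the models, which form a simplicially enriched category.

The maps $p_t$ show that each model is homotopy equivalent in this category to its restriction to $\{y=0\}$. By (F3) we may restrict to the models without $y$.

Every morphism between these lies in some $G_k$. Replacing each function by $\omega$ therefore retracts this subcategory onto $\mathsf G$. The identity maps $m\to\omega$ form a natural transformation from the identity functor to the retraction, which proves the first claim.

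The same argument retracts $\mathsf F^{\rm lin}$ onto the category with endomorphism groups $GL_k\simeq O_k$. ∎

**Lemma 3.** *A family of tubes over a simplex is an object of $\mathsf F$.*

*Proof.* Let $f$ be a tube. Approximating $\nabla f$ on the unit sphere gives a homogeneous vector field $X$, smooth away from $0$, with $df(X)>0$ there. Let $\Phi_t$ be its flow. For $f'$ close to $f$ we have, away from $0$,
$$df'(X)>0,\qquad f\Phi_{-1}<f'<f\Phi_1,\qquad f'\Phi_{-1}<f<f'\Phi_1 .$$
Slide each $v\neq0$ along its orbit to the unique point where $f$ takes the value $f'(v)$. This gives a homogeneous map $h$ with $f'=f\circ h$, depending continuously on $f'$. Exchanging $f$ and $f'$ gives its inverse.

Each path component of $\mathcal T$ contains a model $m$. By the previous paragraph, the pairs $(f,h)$ with $f=m\circ h$ form a locally trivial bundle over that component, with nonempty fibre. Its pullback to a simplex has a section. ∎

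Families of nondegenerate quadratic forms over a simplex are objects of $\mathsf F^{\rm lin}$. So the inclusion of objects defines the twisted forgetful map
$$\sigma\colon B(\mathcal T,\mathcal Q)\to\mathsf F/\mathsf F^{\rm lin}\simeq B(G/O).$$
Under Lemma 2, a tube $f$ goes to the homotopy sphere $\{f<0\}$, and a form $q$ goes to its negative eigenspace. The same definition applies to all finite-valued objects of $\mathsf F$, which we call *topological tubes*.

## 4. The derivative is a transposition

A *descent* for a topological tube $f$ is a homotopy of homogeneous maps $\phi_s$, $0\le s\le1$, such that
$$\phi_0=1,\qquad f(\phi_sv)<f(v)\quad\text{for }s>0,\ v\ne0.$$
Descents can be added under $\oplus$. For $q\in\mathcal Q$, the maps $1-s\nabla q$ form a descent.

Let $\mathsf T$ be the permutative category whose objects are topological tubes with a descent, and whose morphisms are permutations of coordinates. Let $\mathsf Q\subset\mathsf T$ consist of the forms in $\mathcal Q$ with the descents just given. Put
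$$\phi=\phi_1,\qquad\delta=f\circ\phi-f.$$
The function $\delta$ is negative away from $0$. It is an object of $\mathsf F$, because $\delta=-|h|^2$ for $h(v)=\sqrt{-\delta(v)}\,v/|v|$.

Thus $f$, $-f$, $\delta$ and $\omega$, all taken on the domain of $f$, are symmetric monoidal functors $(\mathsf T,\mathsf Q)\to(\mathsf F,\mathsf F^{\rm lin})$. By (F1) and Lemma 2, they give points of the infinite loop space
$$H=\operatorname{Map}_{E_\infty}(\mathsf T/\mathsf Q,\,W).$$
The point given by $f$ is the forgetful map, again denoted $\sigma$. The group $\pi_1H$ consists of the homotopy classes of $E_\infty$-maps $\mathsf T/\mathsf Q\to G/O$.

**Proposition 4.** *The map $1-\phi$ is a monoidal natural endomorphism of $\omega$, and $[1-\phi]=\eta\circ\sigma$ in $\pi_1H$.*

*Proof.* Define
$$\delta\oplus f\ \xrightarrow{\ \alpha\ }\ f\oplus(-f)\oplus f\ \xrightarrow{\ \beta\ }\ \omega\oplus f,$$
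$$\alpha(v,w)=(\phi v,\,v,\,w),\qquad \beta(a,b,c)=(b-c,\,a).$$
The map $\alpha$ preserves the values of the functions. For a map into $\omega\oplus f$, being decreasing is a condition only at points where the first component vanishes. For $\beta$ these are the points with $b=c$, and there both values are $f(a)$. So $\alpha$ and $\beta$ are decreasing.

Let $\tau(a,b,c)=(c,b,a)$, and let $\iota\colon\delta\oplus f\to\omega\oplus f$ be the morphism given by the identity map. Then $\beta\tau\alpha(v,w)=(v-\phi v,w)$, that is,
$$\beta\tau\alpha=\big((1-\phi)\oplus1\big)\circ\iota. \tag{4.1}$$

We claim that $\beta\alpha$ is homotopic to $\iota$ through decreasing maps. For $0\le s\le1$ put
$$K_s(v,w)=\Big(v-sw,\ \phi\big(w+s(v-sw)\big)\Big).$$
Where $v=sw$, the required inequality is $f(\phi w)\le\delta(sw)+f(w)$. This says that $\delta(w)\le s^2\delta(w)$, which holds because $\delta\le0$. We have $K_1=\beta\alpha$ and $K_0=1\oplus\phi$, and the decreasing maps $1\oplus\phi_s$ join $K_0$ to $\iota$. This proves the claim.

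The three objects $\delta\oplus f$, $f\oplus(-f)\oplus f$ and $\omega\oplus f$ have the same index. Since $\beta\alpha\simeq\iota$, both $\alpha$ and $\beta$ have degree $\pm1$, so they are morphisms. The map $1-\phi$ vanishes only at $0$, and it has degree $\pm1$ by (4.1).

All these formulas commute with direct sums and with permutations of coordinates, and they are linear on $\mathsf Q$. So they define monoidal natural transformations of pairs, and homotopies of these. In the fundamental groupoid of $H$ we therefore have $\iota=\beta\alpha$, and (4.1) becomes
$$(1-\phi)\oplus1=\beta\,\tau\,\beta^{-1}.$$
The map $\tau$ exchanges two copies of $\sigma$. By (F2), $[1-\phi]=[\tau]=\eta\circ\sigma$. ∎

**Proof of part 2.** Let $\mathcal T'\supset\mathcal Q$ be the submonoid of tubes for which $\phi_s=1-s\nabla f$ is a descent. A multiple $\lambda f$ lies in $\mathcal T'$ exactly when
$$f(v-s\nabla f(v))<f(v)\qquad\text{for }|v|=1,\ 0<s\le\lambda.$$
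The $s$-derivative of the left side is continuous in $(f,v,s)$, and equals $-|\nabla f(v)|^2<0$ at $s=0$. So scaling down preserves $\mathcal T'$ and moves any compact subset of $\mathcal T$ into it. Hence the inclusion $\mathcal T'\subset\mathcal T$ is an equivalence, and
$$B(\mathcal T,\mathcal Q)\simeq B(\mathcal T',\mathcal Q)\to\mathsf T/\mathsf Q.$$
On $\mathcal T'$ we have $1-\phi=\nabla f$. By Lemma 1, the class $[1-\phi]$ restricts to $D$. Proposition 4 now gives $D\simeq\eta\circ\sigma$. ∎

## 5. From the Lagrangian to tubes

### The input

A smooth function on $\mathbb R\times\mathbb R^n$ is *linear at infinity* if
$$f(w,v)=w+g(v)+\epsilon(w,v)$$
with $\epsilon$ compactly supported. In families, the supports are required to be locally uniformly bounded. A *stabilization* of $f$ by $q\in\mathcal Q$ is a function
$$w+g(v)+q(u)+\chi(u)\epsilon(w,v),$$
where $\chi$ is smooth and compactly supported, $\chi(0)=1$, and
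$$|\epsilon|\,|\nabla\chi(u)|<|u|=|\nabla q(u)|\qquad\text{for }u\ne0. \tag{5.1}$$
By (5.1), its critical points are those of $f$, placed at $u=0$.

**Existence theorem** [ACGK]. *There are an open cover $M_1,\dots,M_l$ of $M$, integers $n_1\le\dots\le n_l$, and smooth families $f_i$ over $M_i$ of functions linear at infinity on $\mathbb R\times\mathbb R^{n_i}$, with the following properties.*

* **(a)** *For $i<j$, over $M_i\cap M_j$, the family $f_j$ is a stabilization of $f_i$ by a smooth family $q_{ij}$ in $\mathcal Q$. On triple overlaps, $q_{ij}\oplus q_{jk}=q_{ik}$.*
* **(b)** *The fibrewise gradients are transverse to $0$. The fibrewise critical points of negative value glue to a manifold diffeomorphic to $L$ over $M$.*
* **(c)** *Each function in these families has $0$ as a regular value. It is homotopic, through functions linear at infinity with this property, to a stabilization of a function of $w$ alone that has exactly three zeros.*

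This is the theorem that $L$ admits a twisted generating function of tube type, with the definitions spelled out (see also [AACK, §3.2]). We have rescaled the variables so that the forms have eigenvalues $\pm\frac12$.

### Homogenization

Write $y=(w,v)$, and take $R$ with $\operatorname{supp}\epsilon\subset\{|y|<R\}$. Fix a smooth nondecreasing $\rho$ with $\rho(s)=1$ for $s\le1$ and $\rho(s)=s$ for $s\ge2$. Fix also a smooth compactly supported $\zeta$ equal to $1$ on $[0,1]$. Put
$$r(t,y)=|t|\,\rho\Big(\frac{|y|}{R|t|}\Big),\qquad r(0,y)=\frac{|y|}{R},\qquad e(y)=\zeta(|v|/R)\,g(v)+\epsilon(y),$$
and define
$$\widehat f(t,y)=\begin{cases}w\,r(t,y)+t^2e(y/t),&t>0,\\ w\,r(t,y),&t\le0.\end{cases}$$

The function $r$ is smooth and positive away from the origin. The functions $e(y)$, $\nabla e(y)$ and $y\cdot\nabla e(y)$ are bounded, so the gradient of $t^2e(y/t)$ is $O(t)$. Thus $\widehat f$ is homogeneous and $C^1$. It varies continuously with $R$ and in smooth families.

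Let $C=\{|y|<Rt\}$. On $C$ we have $r=t$. Off $C$, the term involving $e$ has zero $w$-derivative, while $\partial_w(wr)\ge r$. Therefore
$$\widehat f=t^2f(y/t)\ \text{ on }C,\qquad \partial_w\widehat f>0\ \text{ off }C\cup\{0\}. \tag{5.2}$$

Let $a(v)$ be the quadratic term in the Taylor expansion of $g$ at $0$. For a diagonal matrix $\Pi$, define
$$F(t,w,v)=\widehat{(f-a)}\,(t,w,\Pi v)+a(v). \tag{5.3}$$

**Lemma 5.** *Let $f$ be a stabilization of $f_0$ by $q$, where $0$ is a regular value of $f_0$. Let $\Pi=1\oplus P$, where $P$ acts on the stabilizing variables and $0\le P\le1$. Then $F$ is nondegenerate. The critical points of $F+t$ are the points $(t,tz)$ where $z$ is a critical point of $f$ with $f(z)<0$, and $t=-1/(2f(z))$.*

The case $f=f_0$, $\Pi=1$, with no stabilizing variables, is allowed.

*Proof.* Write the variables of $f$ as $y=(w,v,u)$, so that $a=a_0(v)+q(u)$. Suppose that $dF=\mu\,dt$ at some point, with $\mu\in\{0,-1\}$. By (5.2), the vector $(t,w,v,Pu)$ is zero or lies in $C$.

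If it is zero, then $\nabla F=(0,0,0,\nabla q(u))$. So $\mu=0$ and the point is the origin.

If it lies in $C$, use the coordinates $(t,z)$ with $z=y/t$. In these, $F=t^2f^P(z)$, where
$$f^P(w,v,u)=w+g_0(v)+q(u)+\chi(Pu)\,\epsilon_0(w,v).$$
By (5.1), the $u$-derivative of $f^P$ vanishes exactly on $\{u=0\}$. So $f^P$ and $f$ have the same critical points and critical values. The equation $dF=\mu\,dt$ becomes
$$df^P(z)=0,\qquad 2tf^P(z)=\mu.$$
For $\mu=0$ there is no solution with $t>0$. For $\mu=-1$ the solutions are the stated ones. All of them lie in the region considered, because critical points of $f$ lie in $\operatorname{supp}\epsilon$. ∎

### Proof of part 1

**Gluing.** Choose an open cover by sets $M_i'\subset M_i$, and smooth functions $\kappa_i\colon M\to[0,1]$ supported in $M_i$ and equal to $1$ on $M_i'$. Take one $R$ that works for every $f_i$ over $\operatorname{supp}\kappa_i$. Let $\Pi(x)$ be the diagonal matrix with $k$-th entry
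$$\prod_{i\,:\,n_i<k}\big(1-\kappa_i(x)\big).$$
Define $F_j$ over $M_j'$ by applying (5.3) to $f_j$ and the first $n_j$ entries of $\Pi$.

Over $M_i'$ all entries beyond the $n_i$-th vanish. For $i<j$ we have $a_j=a_i\oplus q_{ij}$, and $f_j-a_j$ restricts to $f_i-a_i$ on $\{u=0\}$. Hence
$$F_j=F_i\oplus q_{ij}\qquad\text{over }M_i'\cap M_j'. \tag{5.4}$$

Given $x\in M_j'$, let $i\le j$ be the least index with $x\in\operatorname{supp}\kappa_i$. On a neighbourhood of $x$, the first $n_i$ entries of $\Pi$ equal $1$. So Lemma 5 applies to $F_j$ on this neighbourhood, with $f_0=f_i$.

**Each $F_j$ is a family of tubes.** Fix $x$ and make three deformations, during which $F$ stays nondegenerate by Lemma 5. First deform $P$ to $1$. Next, with $\Pi=1$, enlarge $R$ and follow the homotopy in (c). At its end all variables other than $w$ are stabilizing variables, so we can finally deform $\Pi$ to $0$.

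We arrive at $\widehat{f_0}(t,w)+q(u)$, where $f_0(w)$ has three simple zeros. On the unit circle $\widehat{f_0}$ has four simple zeros: three in $C$, and $(-1,0)$. An isotopy of the circle matches its zeros and signs with those of the form $tw$. Linear interpolation then deforms it to $tw$ through nondegenerate functions.

By (5.4), the data $(F_j,q_{ij})$ therefore define a map from the ordered Čech nerve of the cover $(M'_j)$ to $B(\mathcal T,\mathcal Q)$. This nerve is equivalent to $M$, and we obtain $\gamma\colon M\to B(\mathcal T,\mathcal Q)$.

**The normal invariant.** By definition, $D\circ\gamma$ classifies the bundle of rank $n_l+2$ with transition maps $1\oplus\nabla q_{ij}\oplus1$, together with $\theta=\nabla F_j\oplus1$. Adding the constant vector $\nabla t$ changes $\theta$ by a proper homotopy into $\nabla(F_j+t)\oplus1$. By Lemma 5 and (b), this map is smooth near its zero set, and its zero set is a copy of $L$ over $M$.

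It remains to check transversality. Work near $x$, with $i\le j$ as above. Along $\{u=0\}$ the $u$-Hessian of $f^P$ is $A+PBP$. Here $A=\nabla q_{ij}$ is orthogonal, and $B=\epsilon_i\operatorname{Hess}\chi(0)$ has norm at most $1$ by (5.1). At a critical point $A+B$ is invertible, by (b) for $f_j$. If $(A+PBP)u=0$, then
$$|u|=|PBPu|\le|BPu|\le|Pu|\le|u|.$$
Since $P$ fixes every vector whose length it preserves, this gives $(A+B)u=0$, so $u=0$.

Thus the $u$-Hessian is invertible. Together with (b) for $f_i$, this shows that the fibrewise differential $df^P$ is transverse to $0$. In the coordinates $(t,z)$, the fibrewise differential of $F_j+t$ is $(2tf^P+1,\ t^2df^P)$. At a zero, its $t$-derivative is $(2f^P,0)$ with $f^P\neq0$, so it is transverse to $0$ as well. Hence $D\circ\gamma=\nu(L)$. ∎

## 6. The twisted duality map

In [AACK, §4.2], a monoid $\widetilde{\mathcal T}\supset\mathcal Q$ is formed from topological tubes $f$ equipped with two homotopies $d_s^\pm$ of homogeneous maps. Among the defining conditions are the following:

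* $d_0^\pm=1$, and $f\circ d_s^-\le f\le f\circ d_s^+$;
* $\pm f(d_1^\pm v)\ge0$, with strict inequality if $v\ne0$ and $\pm f(v)\ge0$.

These imply $d_1^+v\ne d_1^-v$ for $v\ne0$. On $\mathcal Q$ the maps $d_s^\pm$ are linear, and $d_1^+-d_1^-=\nabla q$. The *twisted duality map* is $c(d_1^+-d_1^-)$. Its domain $B(\widetilde{\mathcal T},\mathcal Q)$, after stabilization, is their model of $B(G/O)$.

**Proof of part 3.** Adding a descent to the data does not change the homotopy type. Indeed, over a simplex we may trivialize $f$ and assume that it is a fixed $q\in\mathcal Q$. The space of descents for $q$ contracts to $\psi_s=1-s\nabla q$ by the homotopy $\phi_{(1-t)s}\circ\psi_{ts}$. So forgetting the descent is a trivial Kan fibration.

Now consider the maps
$$d_{1-s}^+-d_{1-s}^-\circ\phi_s,\qquad 0\le s\le1,$$
which join $d_1^+-d_1^-$ to $1-\phi$. They vanish only at the origin, because for $s>0$ and $v\ne0$,
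$$f(d^+_{1-s}v)\ge f(v)>f(\phi_sv)\ge f(d^-_{1-s}\phi_sv).$$
They commute with direct sums and permutations of coordinates, and they are linear on $\mathcal Q$. By Proposition 4,
$$[d_1^+-d_1^-]=[1-\phi]=\eta\circ\sigma .$$
By Lemma 1, the left side restricts to $c(d_1^+-d_1^-)$.

This equality holds on the $E_\infty$ quotient by $\mathsf Q$, where adding a fixed form in $\mathcal Q$ is canonically homotopic to the identity. Both maps, and the homotopy between them, therefore extend over the colimit under stabilization. ∎
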